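\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\bC}{\mathbf C}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\title[Links with an open set of $L$-space surgeries]{Heegaard Floer Homology of Two-Component Links with an Open Set of $L$-space Surgeries}
\author{Claude}
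\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the full link Floer complex, and hence $HFL^-$ and $\widehat{HFL}$, of every two-component link in $S^3$ which has a nonempty open set of $L$-space surgeries. The complex is determined by the linking number, the mod $2$ Alexander polynomials of the link and its components, and one slope in the open set. This was known for $L$-space links, where the slopes are large and positive. As an application, if both components are unknotted, then one $L$-space surgery with finite coefficients, not both zero, is enough.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to compute the link Floer homology of a two-component link from its Alexander polynomials, assuming only that the link has enough $L$-space surgeries. Throughout, $L=L_1\cup L_2$ is an oriented link in $S^3$ with linking number $\ell$, and the coefficient field is $\F=\F_2$. Recall that $L$ is an \emph{$L$-space link} if all its sufficiently large positive integral surgeries are $L$-spaces. Building on work of Gorsky and N\'emethi \cite{GN} and of Yajing Liu \cite{YLiu}, Beibei Liu proved the following.

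\begin{theorem}\cite[Theorem 1.2]{BLiu}\label{old}
The group $\widehat{HFL}$ of a two-component $L$-space link is determined by $\Delta_L$, $\Delta_{L_1}$, $\Delta_{L_2}$ and $\ell$.
\end{theorem}

Chen, Zemke and Zhou \cite{CZZ1} extended this to the full link Floer complex $\CFL(L)$. They showed that for a two-component $L$-space link this complex is \emph{formal}, that is, quasi-isomorphic to its homology. In \cite{CZZ2} they studied the whole surgery bimodule of such a link. Borodzik, Liu and Zemke \cite{BLZ} proved formality for plumbed $L$-space links with any number of components. On the other hand, Hendricks, Stoffregen and Zemke \cite{HSZ} showed that it fails for the Borromean rings.

All of these results concern $L$-space links. For knots this is no real restriction, because a knot with a nontrivial $L$-space surgery is an $L$-space knot or the mirror of one. Links behave differently. Santoro and Zhou \cite{SZ} describe infinitely many hyperbolic links which have open sets of $L$-space surgeries but are not $L$-space links. In Example~\ref{whitehead} we see that a component of such a link need not even be fibered. We adapt the terminology of J.~Rasmussen and S.~Rasmussen \cite{RR}, who treated manifolds with one boundary torus.

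\begin{definition}
The link $L$ is \emph{Floer simple at} $\theta\in\R^2$ if $S^3_{r}(L)$ is an $L$-space for every $r\in\Q^2$ in some neighborhood of $\theta$.
\end{definition}

Our main theorem removes the $L$-space link hypothesis from Theorem~\ref{old} and from its extension in \cite{CZZ1}.

\begin{theorem}\label{main}
Let $L$ and $L'$ be two-component links which are Floer simple at the same point $\theta\in\R^2$ and have the same linking number. Suppose that the symmetrized Alexander polynomials satisfy
\[
\Delta_L\equiv\Delta_{L'},\qquad \Delta_{L_1}\equiv\Delta_{L'_1},\qquad \Delta_{L_2}\equiv\Delta_{L'_2}\pmod 2 .
\]
Then $\CFL(L)$ and $\CFL(L')$ are homotopy equivalent, with their Alexander and absolute Maslov gradings. In particular, the two links have the same $HFL^-$ and the same $\widehat{HFL}$.
\end{theorem}

The proof gives a formula, which is stated in Theorem~\ref{formula}. For each component we move a line of slope $\theta_i$ across a lattice, one lattice point at a time. Each pair of positions of the two lines gives a truncated surgery complex, and in Section 3.2 we assemble these into one complex $N$. The homology of $N$ looks like that of an $L$-space link, and the Alexander polynomials determine it. The argument of \cite{CZZ1} then shows that $N$ is formal. The main new step is an inversion formula, valid for every two-component link, which recovers $\CFL(L)$ from $N$ (Proposition~\ref{inversion}). The use of lines is suggested by the immersed curves of \cite{HRW}, although we do not use that theory.

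In Section 4 we replace the open set by finitely many surgeries. For slopes $\alpha=p/q$ and $\beta=p'/q'$ in $\Q\cup\{\infty\}$, put $D(\alpha,\beta)=pp'-\ell^2qq'$.

\begin{corollary}\label{finite}
The complex $\CFL(L)$ is determined by $\ell$, the mod $2$ reductions of $\Delta_L,\Delta_{L_1},\Delta_{L_2}$, and the slopes of any one of the following collections of $L$-space surgeries on $L$.
\begin{itemize}
\item[(a)] Four surgeries $\{\alpha_0,\alpha_1\}\times\{\beta_0,\beta_1\}$ with $\prod_{m,n}D(\alpha_m,\beta_n)>0$. This inequality is automatic when $\ell=0$.
\item[(b)] Six surgeries $\{\alpha_0,\alpha_1\}\times\{\beta_0,\beta_1,\beta_2\}$.
\item[(c)] One surgery $r\in\Q^2\setminus\{(0,0)\}$, provided that $L_1$ and $L_2$ are unknots.
\end{itemize}
\end{corollary}

Following \cite{YLiu}, we call $L$ a \emph{generalized $L$-space link of type $(\pm,\pm)$} if $S^3_{\pm n_1,\pm n_2}(L)$ is an $L$-space for all large integers $n_1,n_2$. Type $(+,+)$ is the case of Theorem~\ref{old}. The rank bound of \cite[Corollary 1.4]{BLiu} extends to all four types.

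\begin{corollary}\label{rank}
For a two-component generalized $L$-space link, $\CFL(L)$ is determined by the type, $\ell$, and the mod $2$ reductions of $\Delta_L,\Delta_{L_1},\Delta_{L_2}$. Moreover $\dim\widehat{HFL}(L,s)\le4$ for every $s$.
\end{corollary}

Section 5 shows that the point $\theta$ cannot be omitted from Theorem~\ref{main}. It also shows that neither a whole line of $L$-space surgeries nor three corners of a rectangle is a sufficient hypothesis. Thus, for $\ell=0$, none of the four surgeries in Corollary~\ref{finite}(a) can be dropped. For $\ell\ne0$ there is one case that we do not settle.

\begin{ques}
Does Corollary~\ref{finite}(a) still hold when the product of the four determinants is negative?
\end{ques}

\section{Heegaard Floer Link Homology}

\subsection{The link Floer complex}

Let $R=\F[W,Z]$ and $U=WZ$. Let $R_1,R_2$ be two copies of $R$, and put $\cR=R_1\otimes R_2$. All modules over these rings have an Alexander grading and a Maslov grading $\gr$. The variable $Z_i$ has Alexander degree $e_i$ and Maslov degree $0$, while $W_i$ has degrees $-e_i$ and $-2$. Differentials preserve the Alexander grading and lower $\gr$ by one. We write $X(s)$ for the part of $X$ in Alexander grading $s$, and $X\simeq Y$ if $X$ and $Y$ are joined by a chain of quasi-isomorphisms.

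A complex is \emph{free} if its underlying graded module is free. We use the following standard consequence of the Koszul resolution of the diagonal.
\begin{itemize}
\item[$(\ast)$] A free complex over a polynomial ring is homotopy equivalent to a finite iterated cone of free modules with zero differential. In particular, every morphism out of it in the derived category is represented by a chain map.
\end{itemize}

Put $\bH_0=\Z+\ell/2$ and $\bH=\bH_0\times\bH_0$. The link Floer complex $\CFL(L)=\bigoplus_{s\in\bH}A(s)$ is a finitely generated free $\cR$-complex \cite{OSlinks}. Its summands $A(s)$ are the generalized Floer complexes. Setting $Z_1=Z_2=0$ and taking homology gives $HFL^-(L)$, and setting all four variables to zero gives $\widehat{HFL}(L)$. Write
\[
\Delta_L=\sum_{u,v\in\bH_0+1/2}a^L_{u,v}\,t_1^ut_2^v,\qquad \frac{\Delta_{L_i}(t)}{1-t^{-1}}=\sum_{k\in\Z}a^{L_i}_k\,t^k ,
\]
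where the second series is expanded in $t^{-1}$. For every link, the Euler characteristic formulas of \cite{OSlinks} give
\begin{equation}\label{euler}
\dim HFL^-(L,s)\equiv a^L_{s_1-1/2,\,s_2-1/2},\qquad \dim HFK^-(L_i,k)\equiv a^{L_i}_k\pmod 2 .
\end{equation}

\subsection{The link surgery formula}

We recall the construction of Manolescu and Ozsv\'ath \cite{MO}, in the form given by Zemke \cite{Z1,Z2}. A summary is in \cite[Section 3]{CZZ2}, and we use the Alexander grading called $\sigma$-normalized there. For $\ve\in\{0,1\}^2$, let $L_\ve$ be the union of the $L_i$ with $\ve_i=0$. The construction provides the following data.

\begin{itemize}
\item[(S1)] For each $s\in\bH$ there is a finitely generated free complex $A_\ve(s)$ over $\F[U_1,U_2]$. If $\ve_i=1$, it does not depend on $s_i$. If $\ve_i=0$, its sum over $s_i$ is a free $R_i$-complex. We have $A_{00}(s)=A(s)$. The complex $A_{01}(s)$ is the generalized Floer complex of $L_1$ in grading $s_1-\ell/2$, with an extra basepoint, and similarly for $A_{10}(s)$. The variables $U_1,U_2$ act equally on $H_*(A_\ve(s))$, which has rank one over $\F[U]$.

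\item[(S2)] For each oriented sublink $\vec J\subset L_\ve$ there is an $\F[U_1,U_2]$-linear map $\Phi^{\vec J}\colon A_\ve(s)\to A_{\ve'}(s')$, where $L_{\ve'}=L_\ve-J$. Here $s'$ is obtained from $s$ by adding $\ell$ to $s_2$ if $-L_1\subset\vec J$, and to $s_1$ if $-L_2\subset\vec J$. We have $\Phi^\emptyset=\partial$ and $\sum_{\vec K\subset\vec J}\Phi^{\vec J-\vec K}\Phi^{\vec K}=0$. The map $\Phi=\Phi^{\vec J}$ does not depend on $s_i$ if $\ve_i=1$, and it commutes with $W_i,Z_i$ if $\ve'_i=0$. Moreover
\begin{align*}
\Phi Z_i&=\Phi, & \Phi W_i&=U_i\Phi &&\text{if } +L_i\subset\vec J,\\
\Phi Z_i&=U_i\Phi, & \Phi W_i&=\Phi &&\text{if } -L_i\subset\vec J.
\end{align*}

\item[(S3)] On $A_\ve(s)$, the maps $\Phi^{+L_i}$ and $\Phi^{-L_i}$ have Maslov degrees $0$ and $\ell-2s_i$. If $J=L$, the degree of $\Phi^{\vec J}$ is one more than that of the composite of the two corresponding one-component maps.

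\item[(S4)] There is a number $b>0$ such that, whenever $\pm s_i\ge b$, the map $\Phi^{\pm L_i}$ on $A_\ve(s)$ is a homotopy equivalence and every $\Phi^{\vec J}$ with $\mp L_i\subset\vec J$ is divisible by $U_i$.
\end{itemize}

Let $f=(f_1,f_2)$ be a pair of functions $\Z\to\bH_0$. A \emph{cell} is a point $c\in(\frac12\Z)^2$. Put $\ve_i(c)=0$ if $c_i\in\Z$ and $\ve_i(c)=1$ otherwise, and define
\[
s(c)=\bigl(f_1(\lceil c_1\rceil)+\ell\lceil c_2\rceil,\ f_2(\lceil c_2\rceil)+\ell\lceil c_1\rceil\bigr),\qquad A_c=A_{\ve(c)}(s(c)).
\]
We regard $\Phi^{\vec J}$ as a map $A_c\to A_{c'}$, where $c'_i=c_i\mp\frac12$ if $\pm L_i\subset\vec J$, and $c'_i=c_i$ otherwise. The sum of all these maps is a differential on
\[
\bC(f)=\prod_c A_c\otimes_{\F[U_1,U_2]}\F[[U_1,U_2]].
\]
The next statement is \cite[Theorem 1.1]{MO} for integral slopes. For rational slopes it follows from \cite{Z1} and is written out in \cite[Section 6.4]{SZ}.

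\begin{theorem}\label{surgery}
Let $r\in\Q^2$ with $r_1r_2\ne\ell^2$, let $t\in\R^2$, and put
\begin{equation}\label{floor}
f_i(k)=\lfloor r_ik+t_i\rfloor+\ell/2 .
\end{equation}
Then $H_*(\bC(f))$ is the completed group $HF^-(S^3_r(L),\mathfrak s)$ for some spin$^c$ structure $\mathfrak s$, with $U_1$ and $U_2$ both acting as $U$.
\end{theorem}

To compare with the usual indexing, write $r_i=p_i/q_i$ with $q_i>0$. The rational surgery complex is a product, over $\ve$ and $n\in\Z^2$, of the complexes $A_\ve(s)$ with $s_i=\lfloor n_i/q_i\rfloor+\ell/2$. The maps $\Phi^{-L_1}$ and $\Phi^{-L_2}$ translate $n$ by $(p_1,q_2\ell)$ and $(q_1\ell,p_2)$. The cosets of the lattice spanned by these two vectors correspond to the spin$^c$ structures, and $\bC(f)$ is the summand for the coset of $(\lfloor q_1t_1\rfloor,\lfloor q_2t_2\rfloor)$.

\subsection{Truncation}

A \emph{window} is a set $\{c\in\frac12\Z:|c|\le K\}$ with $0\le K\in\frac12\Z$. It has an odd number of elements. For a pair of windows $I=(I_1,I_2)$, let
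\[
C_I(f)=\bigoplus_{c\in I_1\times I_2}A_c,
\]
with the differential given by the maps which start and end in $I_1\times I_2$. Its completion is a subquotient of $\bC(f)$. It depends only on the restrictions of $f_i$ to $I_i\cap\Z$.

Choose $\nu_i\colon\frac12\Z\to\Z$ such that, for $k\in\Z$,
\begin{equation}\label{nu}
\nu_i(k-\tfrac12)=\nu_i(k)-1,\qquad \nu_i(k+\tfrac12)=\nu_i(k)-1+2f_i(k)-\ell .
\end{equation}
Shift the Maslov grading of $A_c$ up by $\nu_1(c_1)+\nu_2(c_2)+2\ell\lceil c_1\rceil\lceil c_2\rceil$. By (S3), this makes $C_I(f)$ a graded complex.

The following is a variant of the truncations in \cite{MO,YLiu}. We need windows which are uniform in the slope.

\begin{lemma}\label{truncation}
Let $T>0$, and let $\theta\in\R^2$ satisfy $\theta_2\neq0$ and $\theta_1\theta_2\ne\ell^2$. There are windows $I_1,I_2$ and a neighborhood $\Omega$ of $\theta$, depending only on $\theta,T,\ell,b$, with the following property. If $r\in\Omega$ and $|f_i(k)-r_ik|\le T$ for all $i,k$, then $H_*(\bC(f))$ is the completion of $H_*(C_I(f))$.

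If $|\theta_1|$ and $|\theta_2|$ are large enough in terms of $T,\ell,b$, we may take $I_i=\{0\}$ when $\theta_i>0$ and $I_i=\{-\frac12,0,\frac12\}$ when $\theta_i<0$.
\end{lemma}

\begin{proof}
We will discard subcomplexes and quotient complexes, and we must show that they are acyclic. They are products of copies of $\F[[U_1,U_2]]$, so it suffices to check this after setting $U_1=U_2=0$, which we now do. A \emph{column} is a set of cells with fixed $c_1$, and a \emph{row} is one with fixed $c_2$. Choose $\Omega$ so that on it $r_2$ and $\rho=r_1-\ell^2/r_2$ have constant signs and are bounded away from zero.

\emph{Rows.} Fix a finite interval of columns. Suppose that $k^-\le k^+$ are integers such that, in these columns,
\[
\operatorname{sgn}(r_2)\,s_2(c_1,k)\ge b\ \text{ for integers } k>k^+,\qquad \operatorname{sgn}(r_2)\,s_2(c_1,k)\le -b\ \text{ for integers } k<k^-.
\]
Keep the rows in $[k^-,k^+]$ if $r_2>0$, and those in $[k^--\frac12,k^++\frac12]$ if $r_2<0$. By (S4), each discarded integer row maps to one adjacent discarded row by a quasi-isomorphism, and to the other adjacent row by zero. This pairs up all the discarded rows. Hence they form a product of acyclic complexes.

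\emph{Columns.} Let $k\in\Z$, and apply the previous step to the three columns $k-\frac12$, $k$, $k+\frac12$ with the same $k^\pm$. We may take $k^\pm=-\ell k/r_2+O(1)$, where $O(1)$ is bounded in terms of $T,\ell,b$ and an upper bound for $1/|r_2|$. On the rows that are kept, $s_1(k,c_2)=\rho k+O(1)$. Hence there is an integer $K_1\ge0$ such that, for $|k|>K_1$, we have $\operatorname{sgn}(\rho k)\,s_1\ge b$ on all these rows.

The truncation commutes with the two maps leaving column $k$. So by (S4), for $|k|>K_1$, the map from column $k$ to column $k-\frac12\operatorname{sgn}(\rho k)$ is an isomorphism on the homology of the full columns, and the other map is zero on homology. Let $I_1$ be the window of radius $K_1$ if $\rho>0$, and of radius $K_1+\frac12$ if $\rho<0$. The columns outside $I_1$ form the cone of a map between two products of columns. This map is an isomorphism on homology, so they can be discarded.

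Finally, apply the first step to the columns in $I_1$, with $k^\pm=\pm K_2$ for a large integer $K_2$. This gives $I_2$. If $|r_1|$ and $|r_2|$ are large, then $\rho$ is large and has the sign of $r_1$, and we may take $K_1=K_2=0$.
\end{proof}

\begin{corollary}\label{rankone}
In Lemma~\ref{truncation}, suppose that $r$ is rational, $f$ is given by \eqref{floor}, and $S^3_r(L)$ is an $L$-space. Then $H_*(C_I(f))\cong\F[U]$, with $U_1$ and $U_2$ acting as $U$.
\end{corollary}

\begin{proof}
This is a finitely generated graded module, and its completion is $\F[[U]]$ by Theorem~\ref{surgery}.
\end{proof}

\section{Computation of the link Floer complex}

\subsection{Modules of rank one}

We say that an $R$-module with Alexander grading in $\Z$, or an $\cR$-module with Alexander grading in $\Z^2$, has \emph{rank one} if each Alexander summand is isomorphic to $\F[U]$. In the second case we require that $U_1$ and $U_2$ both act as $U$. Let $g_j$ be the generator in Alexander grading $j$. For such an $\cR$-module there are numbers $\eta_i(j)\in\{0,1\}$ with
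\begin{equation}\label{eta}
Z_ig_j=U^{\eta_i(j)}g_{j+e_i},\qquad W_ig_{j+e_i}=U^{1-\eta_i(j)}g_j .
\end{equation}
These numbers determine the module up to a Maslov shift. They play the role of the increments of the $h$-function. All Maslov gradings in the module have the same parity.

Let $G$ be an $R$-module of rank one. The step $j\to j+1$ is \emph{forward} if $Zg_j=g_{j+1}$, and \emph{backward} if $Wg_{j+1}=g_j$. Exactly one of the two holds. The \emph{head} of the step is $j+1$ in the first case and $j$ in the second.

\begin{lemma}\label{staircase}
The module $G$ has a free resolution
\[
0\to\bigoplus_{j}Ry_j\to\bigoplus_j Rx_j\to G\to0,
\]
where $x_j\mapsto g_j$, and $y_j$ maps to $Zx_j+x_{j+1}$ if the step $j\to j+1$ is forward and to $x_j+Wx_{j+1}$ if it is backward. Moreover, $\Ext^1_R(G,G)$ vanishes in bidegree $(0,0)$.
\end{lemma}

\begin{proof}
Fix an Alexander grading $m$. In this grading each $Rx_j$ and each $Ry_j$ is a copy of $\F[U]$. The component $Ry_j\to Rx_{j+1}$ is an isomorphism for $j\ge m$, and the component $Ry_j\to Rx_j$ is an isomorphism for $j<m$. Hence the first map is injective with cokernel $\F[U]x_m$, as required.

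In bidegree $(0,0)$, applying $\operatorname{Hom}_R(-,G)$ gives the map $\prod_j\F\to\prod_j\F$ sending $(a_j)$ to $(a_j+a_{j+1})$. This map is surjective.
\end{proof}

The next proposition is the algebraic content of \cite[Theorem 1.2]{CZZ1}. We include a proof, since we apply it to complexes which are not link Floer complexes.

\begin{proposition}\label{formal}
If $N$ is an $\cR$-complex whose homology $M$ has rank one, then $N\simeq M$.
\end{proposition}

\begin{proof}
The Koszul resolution of the diagonal of $R_1$ gives an exact sequence
\[
0\to (R_1\otimes_\F M)[-2]\to (R_1\otimes_\F M)^{2}\to R_1\otimes_\F M\to M\to0 .
\]
Here $R_1$ acts on the first factor and $R_2$ on the second. We suppress the shifts in the middle term, and $[-2]$ lowers the Maslov grading by two. As an $R_2$-module, $M$ is the direct sum of the rank one modules $G_{j_1}=\bigoplus_{j_2}M(j_1,j_2)$. By Lemma~\ref{staircase}, $M$ therefore has a free resolution $(F_\bullet,d)$ over $\cR$ of length three, and all gradings of $F_\bullet$ have the same parity as those of $M$.

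Consider the part of $\Ext^3_\cR(M,M)$ of Alexander degree $0$ and Maslov degree $2$. By the exact sequence, it is a quotient of the product of the groups $\Ext^1_{R_2}(G_{j_1},G_{j_1})$ in bidegree $(0,0)$. So it vanishes.

We now construct $\cR$-linear maps $\phi_n\colon F_n\to N$ of Maslov degree $n$, with $\partial\phi_0=0$ and $\partial\phi_n=\phi_{n-1}d$. Let $\phi_0$ lift $F_0\to M$ to the cycles of $N$. Then $\phi_0d$ takes values in boundaries, so $\phi_1$ exists. The map $\phi_1d$ takes values in cycles of the parity opposite to that of $M$. These are boundaries, so $\phi_2$ exists. The map $\phi_2d$ induces a map $F_3\to M$ of degree $2$, which factors through $d$ by the vanishing above. After adding a cycle-valued map to $\phi_2$, we can therefore choose $\phi_3$. The total complex of $F_\bullet$ maps quasi-isomorphically to both $N$ and $M$.
\end{proof}

\subsection{The complex associated to a pair of sweeps}

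\begin{definition}
A \emph{sweep} is a sequence of functions $f^j\colon\Z\to\bH_0$, $j\in\Z$, such that $f^{j+1}$ is obtained from $f^j$ by adding $1$ at a single integer $\kappa(j)$.
\end{definition}

Given a sweep and $c\in\frac12\Z$, define elements of $R$ by
\[
\bigl(\zeta_j(c),\omega_j(c)\bigr)=
\begin{cases}
(1,U)& c<\kappa(j),\\
(Z,W)& c=\kappa(j),\\
(U,1)& c>\kappa(j).
\end{cases}
\]
Choose a solution $\nu^0$ of \eqref{nu} for $f^0$. Define the other $\nu^j$ by requiring $\nu^{j+1}(c)-\nu^j(c)$ to be $2$ for $c>\kappa(j)$ and $0$ otherwise. Then $\nu^j$ solves \eqref{nu} for $f^j$.

Now fix windows $I_1,I_2$ and a sweep $(f_i^j)$ for each component. Put
\[
N=\bigoplus_{j\in\Z^2}N(j),\qquad N(j)=C_I(f_1^{j_1},f_2^{j_2}).
\]
Let $Z_i\colon N(j)\to N(j+e_i)$ act on the summand $A_c$ by $\zeta_{j_i}(c_i)\in R_i$, formed with the $i$-th sweep. Let $W_i\colon N(j+e_i)\to N(j)$ act by $\omega_{j_i}(c_i)$.

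These are chain maps. Indeed, the multiplier changes along a component of the differential only when that component leaves a cell with $c_i=\kappa_i(j_i)$, and there the required identities are those of (S2). The maps for $i=1$ commute with those for $i=2$, and $W_iZ_i=Z_iW_i=U_i$. The choice of $\nu^j$ gives them the correct Maslov degrees. Thus $N$ is an $\cR$-complex with Alexander grading $j$.

\begin{lemma}\label{increments}
Suppose that $M=H_*(N)$ has rank one. Fix $j\in\Z^2$, put $\kappa=\kappa_1(j_1)$, and form $s(c)$ using $(f_1^{j_1},f_2^{j_2})$. Then, modulo $2$,
\begin{equation}\label{etaformula}
\eta_1(j)\equiv\#\{c\in I_1:c>\kappa\}+\sum_{c\in I_2}a^{L_1}_{s_1(\kappa,c)+1-\ell/2}+\sum_{k\in I_2\cap\Z}\ \sum_{v>s_2(\kappa,k)}a^L_{s_1(\kappa,k)+1/2,\,v}\,,
\end{equation}
where the two sums are omitted if $\kappa\notin I_1$. The symmetric formula holds for $\eta_2(j)$.
\end{lemma}

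\begin{proof}
The number $\eta_1(j)$ is the dimension of the homology of the cone of $Z_1\colon N(j)\to N(j+e_1)$. Filter this cone by cells. We will see that each cell contributes finite-dimensional homology, so the dimensions add modulo $2$.

A cell with $c_1<\kappa$ contributes zero. A cell with $c_1>\kappa$ contributes the cone of $U_1$ on $A_c$, whose homology has odd dimension by (S1). Since $I_2$ has an odd number of elements, these cells give the first term.

A cell with $c_1=\kappa$ contributes the homology of $Y_\ve(s)=A_\ve(s+e_1)/Z_1A_\ve(s)$, where $s=s(c)$ and $\ve=\ve(c)$. For $\ve=(0,1)$ this homology is $HFK^-(L_1,s_1+1-\ell/2)$. For $s_2\geq b$ we have $Y_{00}(s)\simeq Y_{01}(s)$ by (S4). For all $s$, the map $Z_2\colon Y_{00}(s)\to Y_{00}(s+e_2)$ is injective, and its cokernel computes $HFL^-(L,s_1+1,s_2+1)$. Descending induction on $s_2$ and \eqref{euler} now give
\[
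\dim H_*(Y_{00}(s))\equiv a^{L_1}_{s_1+1-\ell/2}+\sum_{v>s_2}a^L_{s_1+1/2,\,v}\pmod2 .
\]
Adding the contributions proves \eqref{etaformula}.
\end{proof}

For $I_1=I_2=\{0\}$, equation \eqref{etaformula} is the mod $2$ reduction of the formula for the $h$-function in \cite{GN,YLiu}.

\subsection{The inversion formula}

A \emph{test module} is a finite-dimensional graded $R$-module $P$. We write $P_s$ for its part in Alexander grading $-s$, so that $Z\colon P_{s+1}\to P_s$ and $W\colon P_s\to P_{s+1}$. Let $\F\{s\}$ be the one-dimensional test module with $P_s=\F$ in Maslov grading zero.

For an $R$-complex $X$, let $\langle X,P\rangle$ be the Alexander degree zero part of the Koszul complex of $X\otimes_\F P$ with respect to $W\otimes1+1\otimes W$ and $Z\otimes1+1\otimes Z$. It computes the Alexander degree zero part of the derived tensor product over $R$. It is functorial and exact in both arguments, preserves quasi-isomorphisms, and maps naturally to $(X\otimes_RP)_0$. For an $\cR$-complex $X$, we define $\langle X,P\otimes Q\rangle$ in the same way, using all four variables.

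By Lemma~\ref{staircase}, if $G$ has rank one, then $\langle G,P\rangle$ is quasi-isomorphic to the two-term complex
\begin{equation}\label{twoterm}
\bigoplus_j P_{\operatorname{head}(j\to j+1)}\longrightarrow\bigoplus_jP_j .
\end{equation}
The map is $p\mapsto p+Zp$ for a forward step and $p\mapsto p+Wp$ for a backward step.

Fix a sweep. We call a test module $P$, graded by $\bH_0$, \emph{admissible} if the sequence $f^j(0)$ takes each of the values $s-1,s,s+1$ whenever $P_s\ne0$. In this case define a test module $E(P)$ by
\[
E(P)_j=P_{f^j(0)},
\]
with Maslov grading lowered by $\nu^j(0)$. The maps $Z\colon E(P)_{j+1}\to E(P)_j$ and $W\colon E(P)_j\to E(P)_{j+1}$ are multiplication by $\zeta_j(0)$ and $\omega_j(0)$.

For $c\in\Z$ and a free $R$-complex $X$ graded by $\bH_0$, put $X^{[c]}(j)=X(f^j(c))$. For $c\in\Z+\frac12$ and a free $\F[U]$-complex $X$, put $X^{[c]}(j)=X$. In both cases raise the Maslov grading by $\nu^j(c)$, and let $Z$ and $W$ act by $\zeta_j(c)$ and $\omega_j(c)$. For $c=0$, the rule $x\otimes p\mapsto x\otimes p$ defines a grading-preserving natural map
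\[
\operatorname{ev}\colon\langle X^{[0]},E(P)\rangle\to (X^{[0]}\otimes_RE(P))_0\to(X\otimes_RP)_0 .
\]

\begin{lemma}\label{onevariable}
Let $P$ be admissible. Then $\langle X^{[c]},E(P)\rangle$ is acyclic for $c\neq0$, and $\operatorname{ev}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
All the constructions are exact in $P$, so we may assume that $P=\F\{s\}$. As functors of $X$, they respect direct sums, cones and homotopies. So by $(\ast)$ we may assume that $X$ is a free module on one generator. Then $G=X^{[c]}$ has rank one, and we use \eqref{twoterm} with the test module $E(P)$. The step $j\to j+1$ of $G$ is forward if $\kappa(j)>c$ and backward if $\kappa(j)<c$.

The module $E(P)$ has a basis $z_m,\dots,z_n$, indexed by those $j$ for which $f^j(0)=s$. We have $\kappa(m-1)=\kappa(n)=0$. For $m\le j<n$ we have $\kappa(j)\ne0$, and
\begin{align*}
Zz_{j+1}&=z_j,& Wz_j&=0&&\text{if }\kappa(j)>0,\\
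Zz_{j+1}&=0,& Wz_j&=z_{j+1}&&\text{if }\kappa(j)<0 .
\end{align*}

\textbf{Case 1:} $c>0$. The steps $m-1\to m$ and $n\to n+1$ are backward. So the source of \eqref{twoterm} has one generator for each step $j\to j+1$ with $m\le j\le n$. A forward step has $\kappa(j)>0$, so in every case this generator maps to $z_j$ or to $z_j+z_{j+1}$. The matrix is triangular with unit diagonal, and the complex is acyclic.

\textbf{Case 2:} $c<0$. The steps $m-1\to m$ and $n\to n+1$ are forward, and the generators correspond to $m-1\le j\le n-1$. A backward step has $\kappa(j)<0$, so each generator maps to $z_{j+1}$ or to $z_j+z_{j+1}$. Again the complex is acyclic.

\textbf{Case 3:} $c=0$. For $m\le j<n$, the generator of the step $j\to j+1$ maps to $z_j+z_{j+1}$. Let $u$ be the Alexander grading of the generator of $X$. If $u<s$, both end steps are forward, and the extra generator maps to $z_m$. If $u>s$, both are backward, and the extra generator maps to $z_n$. In these two cases the complex is acyclic, and $(X\otimes_RP)_0=0$. If $u=s$, the first end step is backward and the last is forward, so neither contributes. The homology is then $\F$, generated by $g_m\otimes z_m$, and $\operatorname{ev}$ sends this to the generator of $(X\otimes_RP)_0=\F$.
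\end{proof}

Write $E_i$ for the functor $E$ associated to the $i$-th sweep.

\begin{proposition}\label{inversion}
Let $L$ be any two-component link, and form $N$ from any windows and sweeps. If $P$ and $Q$ are admissible for the first and second sweep, there is a quasi-isomorphism
\[
\langle N,E_1(P)\otimes E_2(Q)\rangle\longrightarrow\bigl(\CFL(L)\otimes_\cR(P\otimes Q)\bigr)_0
\]
which is natural in $P$ and $Q$.
\end{proposition}

\begin{proof}
Let $N_c$ be the subquotient of $N$ formed by the summands $A_c$ of all the $N(j)$. The projection $N\to N_{(0,0)}$ is a map of $\cR$-complexes, since no map $\Phi^{\vec J}$ with $J\neq\emptyset$ enters the cell $(0,0)$. Its kernel has a finite filtration with subquotients $N_c$, $c\ne(0,0)$.

For fixed $j_2$, the $R_1$-complex $\bigoplus_{j_1}N_c(j_1,j_2)$ is of the form $X^{[c_1]}$ by (S1). If $c_1\neq0$, its pairing with $E_1(P)$ is acyclic by Lemma~\ref{onevariable}. It follows that $\langle N_c,E_1(P)\otimes E_2(Q)\rangle$ is acyclic. The same holds if $c_2\ne0$. So we may replace $N$ by $N_{(0,0)}$.

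This complex is obtained from $\CFL(L)$ by applying $X\mapsto X^{[0]}$ in both variables. Apply $\operatorname{ev}$ in the first variable. Then apply it in the second variable, to the free $R_2$-complex obtained from $\CFL(L)\otimes_{R_1}P$ by taking first Alexander grading zero. Both maps are natural quasi-isomorphisms by Lemma~\ref{onevariable}.
\end{proof}

\subsection{Proof of the main theorem}

Let $B>0$. For an $\cR$-complex $C$ graded by $\bH$, let $C^B$ be the quotient of $C$ by the subcomplex generated over $\cR$ by all $C(s)$ with $s\notin[-B,B]^2$.

For $m\in\bH_0$, take the free $R$-module on a generator $p_m$ of Alexander grading $-m$, and divide by the submodule generated by all Alexander gradings outside $[-B,B]$. Call the result $\Pi^m$. It is finite-dimensional, since large powers of $W$ and $Z$ kill it. The maps $p_m\mapsto Zp_{m+1}$ and $p_{m+1}\mapsto Wp_m$ induce an identification of $\cR$-complexes
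\begin{equation}\label{CB}
C^B=\bigoplus_{m\in\bH}\bigl(C\otimes_\cR(\Pi^{m_1}\otimes\Pi^{m_2})\bigr)_0 .
\end{equation}

We call $\theta$ \emph{generic} if $\theta_1,\theta_2$ are irrational and $\theta_1\theta_2\neq\ell^2$. Put $T_0=B+|\ell|+3$, and take the windows $I_1,I_2$ given by Lemma~\ref{truncation} for $T=T_0+|\ell|+1$. As $t$ increases through $(-T_0,T_0)$, the restriction of the function
\[
k\mapsto\lfloor\theta_ik+t\rfloor+\ell/2
\]
to $I_i\cap\Z$ jumps finitely many times. Since $\theta_i$ is irrational, each jump adds $1$ at a single $k$. Extend this finite sequence to a sweep by letting all the remaining steps, in both directions, occur at one integer outside $I_i$. Every test module supported in $[-B,B]$ is admissible for this sweep. The windows and the two sweeps depend only on $\theta,B,\ell,b$.

\begin{theorem}\label{formula}
Suppose that $L$ is Floer simple at a generic point $\theta$, and use the windows and sweeps just constructed. Then \eqref{eta} and \eqref{etaformula} define an $\cR$-module $M$ of rank one. After an overall shift of its Maslov grading,
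\[
\widehat{HFL}(L,s)\cong H_*\bigl\langle M,\ E_1(\F\{s_1\})\otimes E_2(\F\{s_2\})\bigr\rangle\qquad\text{for } s\in\bH\cap[-B,B]^2,
\]
and there is an equivalence of $\cR$-complexes
\[
\CFL(L)^B\simeq\bigoplus_{m\in\bH}\bigl\langle M,\ E_1(\Pi^{m_1})\otimes E_2(\Pi^{m_2})\bigr\rangle .
\]
\end{theorem}

\begin{proof}
Fix $j\in\Z^2$. On $I_i\cap\Z$, the function $f_i^{j_i}$ equals $\lfloor\theta_ik+t_i\rfloor+\ell/2$ for some $t_i\in(-T_0,T_0)$ at which there is no jump. These finitely many values do not change if we replace $\theta$ by a sufficiently close rational point $r$. We can choose $r\in\Omega$ so that $S^3_r(L)$ is an $L$-space. By Corollary~\ref{rankone}, $H_*(N(j))\cong\F[U]$.

Thus $H_*(N)$ has rank one, and by Lemma~\ref{increments} it is $M$ up to a shift. Proposition~\ref{formal} gives $N\simeq M$. The first formula now follows from Proposition~\ref{inversion}. The second follows from the naturality in that proposition and \eqref{CB}.
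\end{proof}

It remains to pass from the quotients $C^B$ to $C$.

\begin{lemma}\label{limit}
Let $C$ and $C'$ be finitely generated free $\cR$-complexes with nonzero homology. Suppose that $C^B\simeq (C')^B$ up to a Maslov shift for all large $B$. Then $C$ and $C'$ are homotopy equivalent up to a Maslov shift.
\end{lemma}

\begin{proof}
Use the grading $\delta=\gr-s_1-s_2$, in which the differential and each of the four variables have degree $-1$. The kernel of $C\to C^B$ is spanned by multiples of basis elements by monomials of length at least $B$ minus a constant. So there is a constant $\beta$, independent of $B$, such that $C\to C^B$ and $C'\to (C')^B$ are bijective in degrees $\ge\beta-B$. Comparing the highest degrees in which the homologies are nonzero shows that the Maslov shift is the same for all large $B$. We may assume that it is zero.

By $(\ast)$, the morphism $C\to C^B\simeq(C')^B$ is represented by a chain map. For large $B$, the basis elements of $C$ and their boundaries have degrees at least $\beta-B$. Hence this map lifts to a chain map $\phi\colon C\to C'$, which is an isomorphism on homology in degrees $>\beta-B$. Its cone $Y$ has no homology in degrees $>\beta-B+1$.

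The Koszul complex of $Y$ on the four variables is quasi-isomorphic to $Y\otimes_\cR\F$. It is an iterated extension of copies of $Y$ with no shift in $\delta$. So $Y\otimes_\cR\F$ also has no homology in degrees $>\beta-B+1$. But $Y\otimes_\cR\F$ lies in a range of degrees which is independent of $B$, so it is acyclic for large $B$. A finitely generated free graded complex with this property is contractible. Therefore $\phi$ is a homotopy equivalence.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}:}
The set of points at which both links are Floer simple is open, so we may assume that $\theta$ is generic. Choose one $b$ which satisfies (S4) for both links. For each $B$, the two links then have the same windows, sweeps and functors $E_i$. By \eqref{etaformula}, they also have the same module $M$ up to a shift. Theorem~\ref{formula} and Lemma~\ref{limit} show that $\CFL(L)$ and $\CFL(L')$ are homotopy equivalent up to a Maslov shift. This shift is zero, because for every link and for large $s_1,s_2$ the group $H_*(A(s))$ is $\F[U]$ with its generator in grading zero.
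\qed

\section{Applications}

\subsection{Finitely many $L$-space surgeries}

We use the following consequence of \cite[Theorem 1.2 and Proposition 1.3]{RR}. Suppose that two distinct Dehn fillings of a manifold with torus boundary are $L$-spaces. Then so is every filling along the closed arc of slopes between them which avoids the rational longitude. Its use for several boundary tori, as in the next proof, also appears in \cite{SZ} under the name of weak box-convexity.

\medskip\noindent
{\bf Proof of Corollary \ref{finite}:}
In each case we find an open set of $L$-space surgeries which depends only on $\ell$ and the given slopes. Theorem~\ref{main} then applies. Represent slopes by primitive vectors $(p,q)$. Then $D$ is bilinear, and it vanishes exactly for the surgeries which are not rational homology spheres.

(a) Since the product is positive, we can choose the signs of the four vectors so that all four numbers $D(\alpha_m,\beta_n)$ are positive. Then $D(\alpha,\beta)>0$ whenever $\alpha$ is a nonzero nonnegative combination of $\alpha_0,\alpha_1$ and $\beta$ is one of $\beta_0,\beta_1$. Applying \cite{RR} to the first boundary torus, we see that $(\alpha,\beta_0)$ and $(\alpha,\beta_1)$ give $L$-spaces for all such $\alpha$. Applying it to the second torus, we see that all the pairs $(\alpha,\beta)$ give $L$-spaces. These pairs contain the rational points of a nonempty open set. If $\ell=0$, the product of the four determinants is a nonzero square.

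(b) Two of the three nonzero numbers $D(\alpha_0,\beta_n)D(\alpha_1,\beta_n)$ have the same sign, so (a) applies.

(c) By symmetry, assume that $r_2\neq0$. Then $S^3_{\infty,r_2}(L)$ is a lens space. Hence $(\alpha,r_2)$ gives an $L$-space for all $\alpha$ in the arc from $r_1$ to $\infty$ which avoids $\ell^2/r_2$. For three nonzero slopes $\alpha$ in this arc, $S^3_{\alpha,\infty}(L)$ is a lens space as well. Now apply (b) with the two components exchanged.
\qed

\subsection{Generalized $L$-space links}

For these links the windows can be taken very small, and $\widehat{HFL}$ is given by a local formula as in \cite{BLiu}.

\medskip\noindent
{\bf Proof of Corollary \ref{rank}:}
Two links of the same type share six $L$-space surgeries as in Corollary~\ref{finite}(b). This proves the first statement.

For the second, let $I_i=\{0\}$ if the $i$-th sign is $+$, and $I_i=\{-\frac12,0,\frac12\}$ if it is $-$. For both components use a sweep with $\kappa(j)=0$ and $f^j(0)=j+\ell/2$ for all $j$. For any fixed $j\in\Z^2$, the complex $N(j)$ equals $C_I(f)$ for $f_i(k)=j_i+\ell/2\pm nk$, with $n$ as large as we like. By the last statement of Lemma~\ref{truncation} and Corollary~\ref{rankone}, $M=H_*(N)$ has rank one. The modules $E_i(\F\{s_i\})$ are now one-dimensional. Propositions~\ref{formal} and~\ref{inversion} give, up to a Maslov shift,
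\[
\widehat{HFL}(L,s)\cong H_*\bigl\langle M,\ \F\{s_1-\ell/2\}\otimes\F\{s_2-\ell/2\}\bigr\rangle .
\]
Filter the right-hand complex by the four terms of the Koszul complex of $R_1$. Each subquotient is $\langle G,\F\{j\}\rangle$ for an $R_2$-module $G$ of rank one. In \eqref{twoterm} the target is then $\F$, and the source has one generator for each step with head $j$. There are at most two such steps, and each generator maps onto the target. So each of the four subquotients has homology of dimension at most one.
\qed

\medskip
For example, for type $(+,-)$ and $s_i=j_i+\ell/2$, equation \eqref{etaformula} becomes
\[
\eta_1(j)\equiv a^{L_1}_{s_1+1+\ell/2}+\sum_{v>s_2}a^L_{s_1+1/2,\,v},\qquad
\eta_2(j)\equiv 1+a^{L_2}_{s_2+1-\ell/2}+\sum_{u>s_1}a^L_{u,\,s_2+1/2}.
\]
The hyperbolic links $L'_{n,k}$ of \cite{SZ} are of this type, and they are not $L$-space links.

\begin{example}\label{whitehead}
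Theorem~\ref{main} goes beyond generalized $L$-space links. Start from the Whitehead link, with the handedness for which it is an $L$-space link \cite{YLiu}. Let $L^{(n)}$ be obtained by $n$ full twists along the second component. The exterior does not change, so $L^{(n)}$ is Floer simple at some point. Its first component is a twist knot whose Alexander polynomial has leading coefficient $\pm n$. This knot is not fibered for $|n|\ge2$.

Since $\ell=0$, twisting preserves the homology classes of the meridians. Hence the Thurston norm does not depend on $n$, and by \cite{OSnorm} the groups $\widehat{HFL}(L^{(n)})$ are supported in a fixed bounded set. Their total dimension is at least that of $\widehat{HFK}$ of the twist knot \cite{OSlinks}, which tends to infinity. So the dimensions of $\widehat{HFL}(L^{(n)},s)$ are unbounded. By Corollary~\ref{rank}, $L^{(n)}$ is not a generalized $L$-space link for large $|n|$.
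\end{example}

\section{Two-component links with fewer $L$-space surgeries}

In this section we show that the hypotheses of Theorem~\ref{main} and Corollary~\ref{finite} cannot be weakened in the obvious ways. For a knot $K$, let $H_K$ be the union of $K$ and a meridian, with $\ell=1$. Then $\Delta_{H_K}=\Delta_K(t_1)$. The surgeries $(\alpha,0)$ with $\alpha\ne\infty$ and $(\infty,\beta)$ with $\beta\neq0$ are lens spaces or $S^3$. By the K\"unneth formula \cite{OSlinks}, $\widehat{HFL}(H_K)$ is the tensor product of $\widehat{HFK}(K)$ with $\widehat{HFL}$ of the Hopf link.

\begin{example}
\emph{The point $\theta$ is needed.} Let $K$ be the right-handed trefoil and $\overline K$ its mirror. For large $\alpha$, the surgeries $(\alpha,0)$ and $(\alpha,\infty)$ on $H_K$ are $L$-spaces. The same holds for $H_{\overline K}$ with $-\alpha$ in place of $\alpha$. By the proof of Corollary~\ref{finite}(b), each link is Floer simple at some point. The two links have the same linking number and Alexander polynomials. Their groups $\widehat{HFL}$ have different Maslov gradings.
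\end{example}

\begin{example}
\emph{Lines of $L$-space surgeries are not enough.} Let $K$ be a nontrivial knot with $\Delta_K=1$. Then $H_K$ has the same linking number and Alexander polynomials as the Hopf link, and the two links share the two lines of $L$-space surgeries described above. However, $\dim\widehat{HFK}(K)>1$ by \cite{OSgenus}, so their groups $\widehat{HFL}$ have different dimensions.
\end{example}

\begin{example}
\emph{Three corners of a rectangle are not enough.} The untwisted Bing double of a nontrivial knot is a nontrivial boundary link with unknotted components. Like the unlink, it has $\ell=0$ and $\Delta_L=0$, and its surgeries $(\infty,\infty)$, $(\infty,1)$ and $(1,\infty)$ are all $S^3$. But link Floer homology distinguishes it from the unlink \cite{Ni}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BLZ} M. Borodzik, B. Liu, I. Zemke. Lattice homology, formality, and plumbed $L$-space links. arXiv:2210.15792.

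\bibitem{CZZ1} D. Chen, I. Zemke, H. Zhou. $L$-space satellite operators and knot Floer homology. arXiv:2412.05755.

\bibitem{CZZ2} D. Chen, I. Zemke, H. Zhou. The link surgery modules of 2-component $L$-space links. arXiv:2601.00253.

\bibitem{GN} E. Gorsky, A. N\'emethi. Lattice and Heegaard Floer homologies of algebraic links. Int. Math. Res. Not. IMRN 2015, no. 23, 12737--12780.

\bibitem{HRW} J. Hanselman, J. Rasmussen, L. Watson. Bordered Floer homology for manifolds with torus boundary via immersed curves. J. Amer. Math. Soc. {\bf 37} (2024), 391--498.

\bibitem{HSZ} K. Hendricks, M. Stoffregen, I. Zemke. Link Floer homology, nonformality, and the Borromean rings. arXiv:2608.25295.

\bibitem{BLiu} B. Liu. Heegaard Floer homology of $L$-space links with two components. arXiv:1704.02538.

\bibitem{YLiu} Y. Liu. $L$-space surgeries on links. Quantum Topol. {\bf 8} (2017), 505--570.

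\bibitem{MO} C. Manolescu, P. Ozsv\'ath. Heegaard Floer homology and integer surgeries on links. arXiv:1011.1317.

\bibitem{Ni} Y. Ni. Homological actions on sutured Floer homology. Math. Res. Lett. {\bf 21} (2014), 1177--1197.

\bibitem{OSgenus} P. Ozsv\'ath, Z. Szab\'o. Holomorphic disks and genus bounds. Geom. Topol. {\bf 8} (2004), 311--334.

\bibitem{OSlinks} P. Ozsv\'ath, Z. Szab\'o. Holomorphic disks, link invariants and the multi-variable Alexander polynomial. Algebr. Geom. Topol. {\bf 8} (2008), 615--692.

\bibitem{OSnorm} P. Ozsv\'ath, Z. Szab\'o. Link Floer homology and the Thurston norm. J. Amer. Math. Soc. {\bf 21} (2008), 671--709.

\bibitem{RR} J. Rasmussen, S. D. Rasmussen. Floer simple manifolds and $L$-space intervals. Adv. Math. {\bf 322} (2017), 738--805.

\bibitem{SZ} D. Santoro, H. Zhou. On $L$-space surgeries on two-bridge links. arXiv:2606.27145.

\bibitem{Z1} I. Zemke. Bordered manifolds with torus boundary and the link surgery formula. arXiv:2109.11520.

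\bibitem{Z2} I. Zemke. A general Heegaard Floer surgery formula. arXiv:2308.15658.

\end{thebibliography}
\end{document}
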